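\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,cite}

\title[Finite-Size Asymptotics for Incommensurate Layers]{Sharp Finite-Size Asymptotics for the Density of States of Incommensurate Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\surf}{\mathfrak{s}}

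\begin{document}

\begin{abstract}
Massatt, Luskin and Ortner showed that the density of states of an incommensurate bilayer cluster of radius $r$ converges as $r\to\infty$. We determine the rate of this convergence and the leading correction. The results hold for all observables whose derivative has bounded variation, including the zero-temperature energy, and need no spectral gap, localization or weak coupling.

For $0<\beta\le1$, the error is $O(r^{-\beta})$ for all smooth hopping functions, uniformly in the stacking, if and only if the reciprocal lattices are Diophantine with exponent $2/\beta$. For any two lattices, and all twist angles outside a set of Hausdorff dimension at most $8/9$, the error equals a surface term of order $r^{-1}$ up to $o(r^{-1})$. Tapering the cluster gives the zero-temperature energy of twisted bilayer graphene with error $O(r^{-2+\epsilon})$ at almost every angle.
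\end{abstract}

\maketitle

\section{Introduction}

A stack of two-dimensional crystals with a relative twist usually has no period, so its electronic observables are defined through a thermodynamic limit. For tight-binding bilayers this limit was established by Massatt, Luskin and Ortner \cite[Theorem 2.4]{MLO}. They showed that the density of states of a cluster of radius $r$, tested against an analytic function, tends to an integral over local configurations. They also bounded the error of approximating the integrand. Their theorem gives no rate for the thermodynamic limit itself.

The theory has since been extended to multilayers and transport \cite{CCL}, to disorder \cite{EWW}, and to continuum and relaxed models \cite{WCZZM,TCM}. The error estimates in \cite{WCZZM,TCM} again require analytic observables. For a plane-wave analogue of the cluster limit, a first-order rate is observed numerically in \cite{WCZZM} but not proved. The closest quantitative result is due to Hott, Watson and Luskin \cite{HWL}, who obtain a rate for the mechanical energy at Diophantine twist angles. Their method averages a sufficiently smooth function of the local configuration. At zero temperature the electronic site energy need not be differentiable in the configuration, even for smooth hopping functions, and exponential locality estimates are not available without a gap.

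In this paper we find the size of the cluster error for a class of observables that includes the zero-temperature energy. We prove an explicit bound for every geometry and all continuous, decaying hopping functions. For bilayers we then identify the exact arithmetic condition for each rate $r^{-\beta}$, $0<\beta\le1$, and we prove a two-term expansion whose second term is a surface energy.

The main observation is that convexity can replace smoothness. The energy in a smooth window of size $s$ agrees, up to $O(s^{-2})$, with a trace norm. It therefore satisfies a one-sided bound on its second differences with respect to the stacking. It also has no low Fourier modes apart from its mean. These two facts force it to be nearly constant.

Two-term trace formulas go back to Szeg\H{o} and Kac \cite{Kac}. Almost periodic versions in one dimension are given in \cite{ERS,KP}. In higher dimensions, Dietlein \cite{Dietlein} expands the \emph{averaged} trace for ergodic operators, under decay hypotheses that come from smooth test functions or from localization. Our expansion holds for every stacking and assumes neither. We use Berezin's convexity inequality as in \cite{LS}, and IMS localization on scales that grow with the distance to the boundary, an idea used for eigenvalue sums in \cite{SS,FG,FL}.

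\subsection*{Outline}
Section \ref{sec:main} describes the geometry and the model, and then states the rate, its converse and the two-term expansion. Section \ref{sec:approx} gives a faster approximation by tapered clusters. All proofs are collected in Section \ref{sec:proofs}.

\section{Main Results}\label{sec:main}

\subsection{Incommensurate Heterostructures}
Let $\R_1,\dots,\R_p\subset\RR^2$, $p\ge2$, be Bravais lattices with unit cells $\Gamma_j$ and reciprocal lattices $\R_j^*=\{K: K\cdot R\in2\pi\mathbb Z\text{ for all }R\in\R_j\}$. A \emph{stacking} is a point $\omega=(\omega_1,\dots,\omega_p)$ of the torus $\T=\prod_j\RR^2/\R_j$. It places sheet $j$ at $\omega_j+\R_j$. For $x\in\RR^2$ we write $\omega-x=(\omega_1-x,\dots,\omega_p-x)$. The local configurations seen from a site of sheet $j$ form the subtorus $\T_j=\{b\in\T:b_j=0\}$. Both $\T$ and $\T_j$ carry Haar measure of mass one.

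The Fourier modes on $\T$ are indexed by $G=(G_1,\dots,G_p)\in\prod_j\R_j^*$. The mode $G$ oscillates in the plane with frequency
\[
\xi(G)=G_1+\dots+G_p .
\]
Following \cite{CCL}, we call the lattices \emph{incommensurate} if $\xi(G)\ne0$ for all $G\neq0$. (In \cite{MLO} the condition is placed on the direct lattices. The two versions differ \cite{WCZZM}, and the reciprocal one is equivalent to equidistribution \cite[Section 2.2]{CCL}.) We measure incommensurability by
\[
M(s)=\min\{|G| : G\ne0,\ |\xi(G)|\le 1/s\},\qquad s>0 .
\]
This function is nondecreasing, and it tends to infinity exactly when the lattices are incommensurate. The pigeonhole principle, applied to $\R_2^*$ modulo $\R_1^*$, gives $M(s)\le C(1+s)$.

We use the Diophantine conditions
\begin{align}
&\inf_{G\ne0}|G|^\sigma|\xi(G)|>0, \tag{$\mathrm D_\sigma$}\\
&|G|^2|\xi(G)|\to\infty\quad\text{as }|G|\to\infty. \tag{$\mathrm D_2^+$}
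\end{align}
The first gives $M(s)\ge cs^{1/\sigma}$. The second implies incommensurability, as one sees by taking multiples of $G$. It therefore implies $(\mathrm D_2)$ and $s/M(s)^2\to0$. For twisted bilayers these conditions are typical. (A related Diophantine condition on rotations was introduced in \cite{HWL}.)

\begin{thm}\label{thm:angles}
Let $p=2$, fix any two lattices $\R_0,\R_1$, and let $\R_2$ be $\R_0$ rotated by the angle $\theta$.

(1) Condition $(\mathrm D_2^+)$ holds for all $\theta$ outside a set of Hausdorff dimension at most $8/9$.

(2) If $\R_0=\R_1$ is square or hexagonal, then for almost every $\theta$ condition $(\mathrm D_\sigma)$ holds for all $\sigma>1$.
\end{thm}

\subsection{Tight-Binding Model}
Let $\A_1,\dots,\A_p$ be disjoint, finite, nonempty sets of orbitals, and let $\Omega=\bigcup_j\R_j\times\A_j$. The orbital $k=R\alpha$, $\alpha\in\A_j$, sits at $x_k=x_k(\omega)=R+\omega_j$. Changing the representative $\omega\in\RR^{2p}$ only relabels the orbitals. The number of orbitals per unit area is $\rho=\sum_j\#\A_j/|\Gamma_j|$. The Hamiltonian on $\ell^2(\Omega)$ is
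\[
H(\omega)_{kl}=h_{\alpha\alpha'}(x_k-x_l),\qquad k=R\alpha,\quad l=R'\alpha'.
\]
The following assumption is in force throughout. It is weaker than the assumption on the hopping functions in \cite{MLO}.

\begin{assumption}\label{ass:decay}
The functions $h_{\alpha\alpha'}$ are continuous, $h_{\alpha'\alpha}(-x)=\overline{h_{\alpha\alpha'}(x)}$, and $|h_{\alpha\alpha'}(x)|\le C(1+|x|)^{-2-q}$ for some $q>2$.
\end{assumption}

Write $\Delta^2_\eta f=f(\cdot+\eta)+f(\cdot-\eta)-2f$. The smoothness of the model is measured by
\[
\Theta(t)=t^2+\max_{j,\alpha,\alpha'}\ \sup_{|\eta|\le t,\ y\in\RR^2}\ \sum_{R\in\R_j}|\Delta_\eta^2h_{\alpha\alpha'}(y+R)| .
\]
Then $\Theta(t)\downarrow0$ as $t\downarrow0$. Also $\Theta(ct)\le(1+c)^2\Theta(t)$ for all $c>0$, because $\Delta^2_{m\eta}f$ is a sum of $m^2$ translates of $\Delta^2_\eta f$ for $m\in\mathbb N$. We call $H$ \emph{regular} if $\Theta(t)\le Ct^2$. This holds when the $h_{\alpha\alpha'}$ are $C^2$ and their second derivatives obey the decay bound of Assumption \ref{ass:decay}.

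Fix $E_0>\sup_{\omega,k}\sum_l|H(\omega)_{kl}|$. The interval $S[H]=[-E_0,E_0]$ contains the spectra of $H(\omega)$ and of all its principal submatrices. With $B_r=\{|x|<r\}$, let $H_r(\omega)$ be the restriction of $H(\omega)$ to $\Omega_r=\{k:x_k(\omega)\in B_r\}$. The density of states of this cluster is
\[
\D[H_r(\omega)](g)=\frac1{\#\Omega_r}\Tr g(H_r(\omega)),\qquad g\in C(S[H]).
\]
The clusters in \cite[Theorem 2.4]{MLO} are the case $\omega=0$. We always take $r\ge r_0$, where $r_0\ge1$ is such that $\#\Omega_r\ge cr^2$ for all $\omega$ and all $r\geq r_0$.

Our observables form the space $\V$ of absolutely continuous functions on $S[H]$ whose derivative has bounded variation, with norm $\|g\|_\V=\|g\|_\infty+\Var(g')$. It contains $C^2(S[H])$. It also contains
\[
g_E(x)=|x-E|,\qquad E\in S[H],
\]
and the zero-temperature grand potential $\min(x-E,0)=\frac12(x-E-g_E(x))$.

\subsection{Local Density of States}
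For $\alpha\in\A_j$ and $b\in\T_j$, the local density of states is $\D_\alpha[H](b,g)=[g(H(b))]_{0\alpha,0\alpha}$. This agrees with the definition as a limit in \cite{MLO}, since the cluster Hamiltonians converge strongly. It is continuous in $b$, because $H(b)$ is norm continuous. Translating the origin to a site gives
\begin{equation}\label{eq:cov}
[g(H(\omega))]_{kk}=\D_\alpha[H](\omega-x_k,g),\qquad k=R\alpha .
\end{equation}
The density of states of the infinite system is the probability measure
\begin{equation}\label{eq:dos}
\D[H](g)=\frac1\rho\sum_{j=1}^p\sum_{\alpha\in\A_j}\frac1{|\Gamma_j|}\int_{\T_j}\D_\alpha[H](b,g)\,db .
\end{equation}
For $p=2$ this is the representation formula of \cite{MLO}.

A site near the edge of a large cluster sees a half-plane. For a unit vector $n$ and a depth $t>0$, we let $H^{n,t}(b)$ be the restriction of $H(b)$ to $\{k:x_k(b)\cdot n<t\}$.

\subsection{Thermodynamic Limit}
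Define the bounded nonincreasing function
\[
\eps(s)=\Theta\bigl(1/M(s)\bigr).
\]
Unless stated otherwise, constants depend only on the model and on fixed auxiliary functions. They do not depend on $r$, $\omega$, $E$ or $g$.

\begin{thm}\label{thm:rate}
(1) For arbitrary lattices, all $\omega\in\T$ and all $g\in\V$,
\[
\bigl|\D[H_r(\omega)](g)-\D[H](g)\bigr|\le C\|g\|_\V\,\frac1r\int_0^r\eps(s)\,ds .
\]

(2) Let $0<\beta\le1$. If $H$ is regular and $(\mathrm D_{2/\beta})$ holds, then
\[
\bigl|\D[H_r(\omega)](g)-\D[H](g)\bigr|\le C_\beta\|g\|_\V\,r^{-\beta}.
\]
\end{thm}

For incommensurate lattices $\eps(s)\to0$, so part (1) contains the thermodynamic limit of \cite{MLO} and makes it quantitative. The arithmetic condition in part (2) cannot be weakened for bilayers, even if the hopping functions are smooth and of finite range.

\begin{thm}\label{thm:converse}
Let $p=2$ and $0<\beta\le1$, and suppose that $(\mathrm D_{2/\beta})$ fails. Then there are hopping functions in $C_c^\infty(\RR^2)$ such that, for $g_0(x)=|x|$,
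\[
\limsup_{r\to\infty}\ r^\beta\sup_{\omega\in\T}\bigl|\D[H_r(\omega)](g_0)-\D[H](g_0)\bigr|=\infty .
\]
\end{thm}

In particular, the uniform rate $r^{-1}$ holds for all regular bilayer models on a given pair of lattices if and only if $|G|^2|\xi(G)|$ is bounded away from zero. When this quantity tends to infinity we can identify the leading error.

\begin{thm}\label{thm:surface}
Suppose that $H$ is regular and $(\mathrm D_2^+)$ holds. There is a continuous function $\surf\ge0$ on $S[H]$, vanishing at $\pm E_0$ and independent of $\omega$, such that
\begin{equation}\label{eq:twoterm}
\D[H_r(\omega)](g)=\D[H](g)-\frac1r\int\surf(E)\,dg'(E)+o\Bigl(\frac1r\Bigr),
\end{equation}
uniformly for $\omega\in\T$ and $\|g\|_\V\le1$. The function $\surf$ is determined by the following identity for polynomials $g$:
\begin{equation}\label{eq:surf}
\int\surf\,g''\,dE=\sum_{j}\sum_{\alpha\in\A_j}\frac1{\pi\rho|\Gamma_j|}\int_{\T_j}\!\int_{S^1}\!\int_0^\infty\!\bigl[g(H(b))-g(H^{n,t}(b))\bigr]_{0\alpha,0\alpha}\,dt\,dn\,db,
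\end{equation}
where $dn$ is arc length.
\end{thm}

By Theorem \ref{thm:angles}, the expansion \eqref{eq:twoterm} holds for any two lattices at almost every twist angle. The exceptional angles do not depend on the hopping functions.

\begin{remark}
Taking $g(x)=x^2$ in \eqref{eq:surf} and using $\int_{S^1}(x\cdot n)_+\,dn=2|x|$, we find
\[
\int\surf\,dE=\sum_j\sum_{\alpha\in\A_j}\frac1{\pi\rho|\Gamma_j|}\int_{\T_j}\sum_l|x_l(b)|\,|H(b)_{0\alpha,l}|^2\,db .
\]
This is positive as soon as there is any hopping between distinct positions. In that case the error in \eqref{eq:twoterm} has exact order $r^{-1}$ for every strictly convex $g\in\V$.
\end{remark}

\begin{remark}
For $g(x)=\min(x-E,0)$ the correction in \eqref{eq:twoterm} is $\surf(E)/r$. Thus $\rho\,\surf(E)/2$ is the zero-temperature surface energy per unit length at Fermi level $E$, averaged over edge directions. Theorem \ref{thm:rate} also covers the ground state energy at fixed particle number $N$. Indeed, the sum of the $N$ lowest eigenvalues is $\max_{E\in S[H]}\{NE+\Tr\min(H_r-E,0)\}$, and the bounds are uniform in $E$.
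\end{remark}

\begin{remark}
Theorem \ref{thm:rate} applies to any number of sheets. Theorem \ref{thm:surface} is a bilayer result, since the pigeonhole principle rules out $(\mathrm D_2^+)$ for $p\ge3$. We do not decide whether \eqref{eq:twoterm} persists in the borderline case where $(\mathrm D_2)$ holds but $(\mathrm D_2^+)$ fails.
\end{remark}

\section{Numerical Approximation}\label{sec:approx}

\subsection{Tapered Clusters}
For analytic $g$, the scheme of \cite{MLO} evaluates \eqref{eq:dos} with an exponentially small truncation error. That estimate degenerates as the temperature tends to zero, and Theorem \ref{thm:surface} limits a plain cluster to first order. The surface term can be removed by switching the Hamiltonian off gradually. This device is known in computational physics as a smooth boundary condition \cite{VW}, and it is related to weighted ergodic averages \cite{DY}.

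Fix a real $\chi\in C_c^\infty(B_1)$ with $\int\chi^2=1$, and set
\[
X_r=\diag\bigl(r^{-1}\chi(x_k/r)\bigr)_{k\in\Omega_r},\qquad
\mathcal E_r(E,\omega)=\frac1\rho\Tr\bigl|X_r(H_r(\omega)-E)X_r\bigr| .
\]
Computing $\mathcal E_r(E,\omega)$ requires the eigenvalues of one matrix of size $\#\Omega_r$.

\subsection{Convergence Rates}

\begin{thm}\label{thm:taper}
For arbitrary lattices, $E\in S[H]$ and $\omega\in\T$,
\begin{align}
0\le\D[H](g_E)-\int_\T\mathcal E_r(E,\omega')\,d\omega'&\le Cr^{-2},\label{eq:taper1}\\
\bigl|\D[H](g_E)-\mathcal E_r(E,\omega)\bigr|&\le Cr^{-2}\int_0^rs\,\eps(s)\,ds .\label{eq:taper2}
\end{align}
If $H$ is regular and $(\mathrm D_\sigma)$ holds with $\sigma>1$, the last bound is $O(r^{-2/\sigma})$.
\end{thm}

Estimate \eqref{eq:taper1} is a zero-temperature counterpart of the truncation bound in \cite[Theorem 2.4]{MLO}. Estimate \eqref{eq:taper2} needs no integration over configurations. For a regular model of twisted bilayer graphene, Theorem \ref{thm:angles}(2) shows that at almost every angle a single tapered cluster has error $O(r^{-2+\epsilon})$ for every $\epsilon>0$.

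\section{Proofs}\label{sec:proofs}

We write $\hat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms. The trace norm of a matrix is at most the sum of the moduli of its entries. Assumption \ref{ass:decay} gives
\begin{equation}\label{eq:tail}
\sum_{l:\,|x_l-x_k|\ge t}|H_{kl}|\le C(1+t)^{-q},\qquad\sum_l|H_{kl}|\,|x_k-x_l|^2\le C .
\end{equation}
An annulus of width one in $B_r$ contains at most $Cr$ orbitals. Hence, for $\ell\ge0$,
\begin{equation}\label{eq:cut}
\sum_{|x_k|<r-\ell}\ \sum_{l\notin\Omega_r}|H_{kl}|\le\frac{Cr}{1+\ell}.
\end{equation}

It suffices to study the observables $g_E$. Indeed, for $g\in\V$ the function $g-\frac12\int g_E\,dg'(E)$ is affine, and $g_{\pm E_0}$ span the affine functions on $S[H]$. Therefore
\begin{equation}\label{eq:rep}
g=\int_{S[H]}g_E\,dm_g(E),\qquad |m_g|(S[H])\le C\|g\|_\V,
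\end{equation}
where $m_g=\frac12dg'$ on $(-E_0,E_0)$.

Fix $E\in S[H]$ and put
\[
A(\omega)=H(\omega)-E,\qquad e_k(\omega)=|A(\omega)|_{kk}\in[0,2E_0],\qquad\bar e=\rho\,\D[H](g_E),
\]
where $|A|=(A^2)^{1/2}$. For a bounded, rapidly decreasing weight $f$ on $\RR^2$ define
\[
\mu_\omega(f)=\sum_kf(x_k)\,e_k(\omega)-\bar e\int f .
\]
The cluster error splits into a bulk part and a boundary part:
\begin{equation}\label{eq:split}
\Tr g_E(H_r(\omega))-\pi\rho r^2\,\D[H](g_E)=\mu_\omega(1_{B_r})-d_r(E,\omega),
\end{equation}
where
\[
d_r(E,\omega)=\sum_{k\in\Omega_r}e_k(\omega)-\Tr|H_r(\omega)-E| .
\]

\subsection{Proof of Theorem \ref{thm:angles}}
For $\sigma>1$ let $\mathcal B_\sigma$ be the set of $\theta$ such that $|\xi(G)|\le|G|^{-\sigma}$ for infinitely many $G$. If $\theta\notin\mathcal B_\sigma$, then $\xi(G)\neq0$ for all $G\ne0$, since otherwise all multiples of $G$ would be solutions. Thus $(\mathrm D_\sigma)$ holds, and so does $(\mathrm D_2^+)$ if $\sigma<2$.

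Write $G_2$ as the rotation of $G_0\in\R_0^*$, and let $N$ be a large power of two. A solution with $N\le|G|<2N$ satisfies
\begin{equation}\label{eq:annulus}
\bigl||G_1|-|G_0|\bigr|\le N^{-\sigma},
\end{equation}
so $|G_0|$ and $|G_1|$ are comparable to $N$. Each pair $(G_1,G_0)$ then confines $\theta$ to an arc of length $CN^{-1-\sigma}$. If there are $O(N^\tau)$ such pairs, summing over $N$ gives $\dim\mathcal B_\sigma\le\tau/(1+\sigma)$.

We count the pairs by Jarn\'ik's argument \cite{Jarnik}. Fix $G_1$, and cut the annulus \eqref{eq:annulus} into $O(N^{2/3})$ sectors of length at most $cN^{1/3}$. Each sector lies in a rectangle of area $O(c^3+N^{1/3-\sigma})$. For small $c$ and large $N$ this is less than the area of any nondegenerate triangle with vertices in $\R_0^*$. So the lattice points in a sector are collinear. A line meets the annulus in at most two segments, of length $O(N^{(1-\sigma)/2})=o(1)$, and hence in at most two lattice points. There are $O(N^2)$ choices of $G_1$, so we may take $\tau=8/3$. Letting $\sigma\uparrow2$ proves (1).

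In case (2) the squared lengths are integer multiples of a fixed number. Since $\sigma>1$, \eqref{eq:annulus} forces $|G_0|=|G_1|$ for large $N$. The number of representations of an integer $m\geq1$ by $u^2+v^2$ or $u^2+uv+v^2$ is at most six times its number of divisors. So any $\tau>2$ is admissible, and $\mathcal B_\sigma$ is a null set for every $\sigma>1$. Taking a sequence $\sigma\downarrow1$ proves (2). \qed

\subsection{Proof of Theorem \ref{thm:rate}}
The first lemma is a lattice form of the Berezin and IMS inequalities; compare \cite{LS,FG}.

\begin{lemma}\label{lem:ims}
Let $\Phi=\diag(\phi_k)$ with $(\phi_k)\in\ell^2(\Omega)$ real. Then
\[
0\le\sum_k\phi_k^2e_k-\|\Phi A\Phi\|_1\le\frac12\sum_{k,l}|H_{kl}|(\phi_k-\phi_l)^2 .
\]
In particular $0\le d_r\le Cr$. If $\phi_k=s^{-1}\phi(x_k/s)$ for a real Schwartz function $\phi$ and $s\ge1$, then the right-hand side is at most $Cs^{-2}$.
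\end{lemma}

\begin{proof}
Splitting $A$ into its positive and negative parts gives $\|\Phi A\Phi\|_1\le\Tr\Phi|A|\Phi=\sum_k\phi_k^2e_k$. Conversely,
\[
\Tr\Phi|A|\Phi=\Tr\bigl[\operatorname{sgn}(A)\,\tfrac12(\Phi^2A+A\Phi^2)\bigr]\le\|\Phi A\Phi\|_1+\bigl\|\tfrac12(\Phi^2A+A\Phi^2)-\Phi A\Phi\bigr\|_1 ,
\]
and the last matrix has entries $\frac12(\phi_k-\phi_l)^2H_{kl}$. Taking $\phi_k=1_{B_r}(x_k)$ and using \eqref{eq:cut} bounds $d_r$. For the last claim, the cases $|x_k-x_l|\le s$ and $|x_k-x_l|>s$ both give
\[
(\phi_k-\phi_l)^2\le Cs^{-4}|x_k-x_l|^2\bigl((1+|x_k|/s)^{-3}+(1+|x_l|/s)^{-3}\bigr).
\]
Now sum, using \eqref{eq:tail}.
\end{proof}

Fix a real radial Schwartz function $\phi$ with $\int\phi^2=1$ and $\operatorname{supp}\hat\phi\subset B_{1/4}$. For $s\ge1$ set
\[
w_s(x)=s^{-2}\phi(x/s)^2,\qquad U_s(\omega)=\mu_\omega(w_s).
\]
The function $U_s$ is continuous on $\T$. Fix also an even Schwartz function $\kappa\ge0$ on $\RR^{2p}$ with $\int\kappa=1$ and $\hat\kappa$ supported in the open unit ball, and write $\kappa_M(\eta)=M^{2p}\kappa(M\eta)$.

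The next lemma is the core of the paper. The passage from (a) and (b) to (c) is in the spirit of the one-sided Bohr inequalities of \cite{Hormander}.

\begin{lemma}\label{lem:window}
Let $s\ge1$.

(a) The Fourier modes $G$ present in $U_s$ have length at least $M(s)$ and mutual distances at least $M(s)$.

(b) For all $\omega,\eta\in\RR^{2p}$,
\[
2U_s(\omega)\le U_s(\omega+\eta)+U_s(\omega-\eta)+C\bigl(\Theta(|\eta|)+s^{-2}\bigr).
\]

(c) $\|U_s\|_\infty\le C\eps(s)$.
\end{lemma}

\begin{proof}
(a) Insert \eqref{eq:cov} and change variables to $x=\omega_j+R\in\RR^2$ and $b=\omega-x\in\T_j$. For any weight $f$ this gives
\begin{equation}\label{eq:fourier}
\int_\T e^{-iG\cdot\omega}\sum_kf(x_k)e_k\,d\omega=\hat f(\xi(G))\sum_j\sum_{\alpha\in\A_j}\frac1{|\Gamma_j|}\int_{\T_j}e^{-iG\cdot b}\,\D_\alpha[H](b,g_E)\,db .
\end{equation}
For $G=0$ the right-hand side is $\bar e\int f$, so $\mu_\omega(f)$ has mean zero. Hence every mode of $U_s$ satisfies $G\ne0$ and $|\xi(G)|\le1/(2s)$. The difference of two such modes has $|\xi|\le1/s$. The claim follows from the definition of $M(s)$.

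(b) Let $\Phi(\omega)=\diag(s^{-1}\phi(x_k(\omega)/s))$ and $Y(\omega)=\Phi(\omega)A(\omega)\Phi(\omega)$. For $\omega\in\RR^{2p}$ these act on the fixed space $\ell^2(\Omega)$. We have
\[
\|\Phi(\omega)\|_2\le C,\qquad\|\Phi(\omega\pm\eta)-\Phi(\omega)\|_2\le C|\eta|/s,\qquad\|\Delta_\eta^2A(\omega)\|\le C\Theta(|\eta|).
\]
The second bound follows from $\|\nabla_\omega\Phi\|_2\le C/s$, and the third from the Schur test. Replacing $\Phi(\omega\pm\eta)$ by $\Phi(\omega)$ in $Y(\omega\pm\eta)$, we obtain
\[
\|\Delta_\eta^2Y(\omega)\|_1\le C\bigl(\Theta(|\eta|)+|\eta|/s\bigr)\le C\bigl(\Theta(|\eta|)+s^{-2}\bigr).
\]
By the triangle inequality,
\[
2\|Y(\omega)\|_1\le\|Y(\omega+\eta)\|_1+\|Y(\omega-\eta)\|_1+\|\Delta_\eta^2Y(\omega)\|_1 .
\]
Lemma \ref{lem:ims} gives $\|Y\|_1=U_s+\bar e+O(s^{-2})$ uniformly on $\T$, and (b) follows.

(c) Let $M=M(s)$. By (a) and the support of $\hat\kappa$,
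\[
\int U_s(\omega+m\eta)\,\kappa_M(\eta)\,d\eta=0\qquad\text{for }m=-1,1,2 .
\]
Moreover $\int\Theta(|\eta|)\kappa_M(\eta)\,d\eta\le C\eps(s)$, and $s^{-2}\le CM^{-2}\le C\eps(s)$. Integrating (b) against $\kappa_M$ gives $U_s\le C\eps(s)$. For the lower bound, apply (b) at the point $\omega+\eta$:
\begin{equation}\label{eq:shifted}
U_s(\omega)\ge2U_s(\omega+\eta)-U_s(\omega+2\eta)-C\bigl(\Theta(|\eta|)+s^{-2}\bigr).
\end{equation}
Integrating this against $\kappa_M$ gives $U_s\ge-C\eps(s)$.
\end{proof}

We next decompose a general weight into windows. Since $H(\omega-y)=H(\omega)$ and $x_k(\omega-y)=x_k(\omega)-y$,
\begin{equation}\label{eq:conv}
\mu_\omega(v*w_s)=\int v(y)\,U_s(\omega-y)\,dy .
\end{equation}
Let $1\le L\le r$ and $s_i=2^iL$, and define $I$ by $r\le s_I<2r$. Let $W_0$ be the Dirac mass and $W_{i+1}=W_i*w_{s_i}$. These are probability measures. The differences $f*W_{i+1}-f*W_{i+2}$ telescope to give
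\begin{equation}\label{eq:scales}
f*w_L=\sum_{i=0}^{I-1}v_i*w_{s_i}+(f*W_I)*w_{s_I},\qquad v_i=(f-f*w_{2s_i})*W_i .
\end{equation}
By \eqref{eq:conv} and Lemma \ref{lem:window}(c),
\begin{equation}\label{eq:multi}
|\mu_\omega(f*w_L)|\le C\sum_{i=0}^{I-1}\|f-f*w_{2s_i}\|_{L^1}\,\eps(s_i)+C\|f\|_{L^1}\,\eps(r).
\end{equation}

Take $f=1_{B_r}$ and $L=1$. Since $\|f-f(\cdot-y)\|_{L^1}\le4r|y|$, we have $\|f-f*w_s\|_{L^1}\le Crs$. As $\eps$ is nonincreasing, \eqref{eq:multi} is at most $Cr\int_0^r\eps$. Next, $|f-f*w_1|(x)\le C(1+|r-|x||)^{-3}$, so that
\begin{equation}\label{eq:edge}
|\mu_\omega(1_{B_r}-1_{B_r}*w_1)|\le Cr .
\end{equation}
We also have $0\le d_r\le Cr$ and $\int_0^r\eps\ge\eps(1)>0$. So \eqref{eq:rep} and \eqref{eq:split} show that
\[
\operatorname{err}(g):=\Tr g(H_r(\omega))-\pi\rho r^2\D[H](g)
\]
satisfies $|\operatorname{err}(g)|\le C\|g\|_\V\,r\int_0^r\eps$. Part (1) now follows from the identity
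\begin{equation}\label{eq:normalize}
\D[H_r(\omega)](g)-\D[H](g)=\frac{\operatorname{err}(g)-\D[H](g)\operatorname{err}(1)}{\#\Omega_r}.
\end{equation}

Under the hypotheses of part (2) we have $\eps(s)\le Cs^{-\beta}$, which settles the case $\beta<1$. For $\beta=1$ this argument loses a factor $\log r$. We remove it by using the curvature of the circle.

\begin{lemma}\label{lem:curv}
If $H$ is regular and $1\le L\le r$, then, with $C$ independent of $L$,
\[
|\mu_\omega(1_{B_r}*w_L)|\le Cr\Bigl(\frac1L+\sup_{s\ge L}\frac s{M(s)^2}\Bigr).
\]
\end{lemma}

\begin{proof}
Consider one term of the sum in \eqref{eq:scales}, and write $s=s_i<r$, $v=v_i$, $U=U_s$ and $M=M(s)$. By regularity $\|U\|_\infty\le CM^{-2}$. Let
\[
\osc(t)=\sup_{\omega,\ |\eta|\le t}\bigl(U(\omega+\eta)-U(\omega)\bigr)=\sup_{\omega,\ |\eta|\le t}\bigl|U(\omega+\eta)-U(\omega)\bigr| .
\]
Inequality \eqref{eq:shifted} gives $\osc(t)\le\frac12\osc(2t)+C(t^2+s^{-2})$. For $t<1/M$ we iterate this $m$ times, where $1/M\le2^mt<2/M$, and find
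\[
\osc(t)\le C\bigl(2^{-m}M^{-2}+2^mt^2+s^{-2}\bigr)\le C(t/M+s^{-2}).
\]
The final bound is trivial for $t\ge1/M$. Hence, for every $N\ge1$,
\[
\|U-U*\kappa_{NM}\|_\infty\le C(N^{-1}M^{-2}+s^{-2}).
\]
By Lemma \ref{lem:window}(a), $U*\kappa_{NM}$ is a trigonometric polynomial with at most $CN^{2p}$ terms. Each coefficient is at most $CM^{-2}$ in modulus. In \eqref{eq:conv} the mode $G$ is multiplied by $\hat v(\xi(G))$.

The Fourier transform of a disc satisfies $|\hat1_{B_r}(\xi)|\le Cr^{1/2}|\xi|^{-3/2}$. Since $w_{2s}$ is even, $|1-\hat w_{2s}(\xi)|\le C\min(1,s^2|\xi|^2)$. Together these give $\|\hat v\|_\infty\le Cr^{1/2}s^{3/2}$. Using also $\|v\|_{L^1}\le Crs$, we obtain
\[
|\mu_\omega(v*w_s)|\le Crs\,(N^{-1}M^{-2}+s^{-2})+CN^{2p}M^{-2}r^{1/2}s^{3/2}.
\]
Choose $N=(r/s)^\gamma$ with $\gamma=1/(4p+2)$. Then
\[
|\mu_\omega(v*w_s)|\le Cr\Bigl(\frac s{M(s)^2}\Bigl(\frac sr\Bigr)^\gamma+\frac1s\Bigr).
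\]
Now $\sum_{i<I}(s_i/r)^\gamma\le C$ and $\sum_i1/s_i\le2/L$. The last term of \eqref{eq:scales} contributes at most $Cr^2\eps(r)\le Cr\cdot r/M(r)^2$.
\end{proof}

Under $(\mathrm D_2)$ the ratio $s/M(s)^2$ is bounded. Lemma \ref{lem:curv} with $L=1$ and \eqref{eq:edge} give $|\mu_\omega(1_{B_r})|\le Cr$. The case $\beta=1$ then follows from \eqref{eq:rep}, \eqref{eq:split} and \eqref{eq:normalize} as before. \qed

\subsection{Proof of Theorem \ref{thm:converse}}
Pick $\alpha\in\A_1$ and $\alpha'\in\A_2$. Let $h_{\alpha\alpha'}(x)=h_{\alpha'\alpha}(-x)=h(x)$ be real, and let all other hopping functions vanish. We take $h$ supported in $B_d$, where $2d$ is smaller than the length of every nonzero vector of $\R_1$ and $\R_2$. Each orbital is then coupled to at most one other, and a coupled pair at $x,y$ has eigenvalues $\pm h(x-y)$. Hence $\Tr|H_r(\omega)|=Z_r(\omega)+O(r)$, where
\[
Z_r(\omega)=2\sum_{x\in(\omega_1+\R_1)\cap B_r}\ \sum_{y\in\omega_2+\R_2}|h(x-y)| .
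\]
Unfolding both sums gives
\[
\int_\T Z_r(\omega)e^{-iG\cdot\omega}d\omega=\frac2{|\Gamma_1||\Gamma_2|}\,\hat1_{B_r}(\xi(G))\,\widehat{|h|}(-G_2).
\]
For $G\ne0$ the modulus of this coefficient is a lower bound for the uniform distance from $Z_r$ to any constant. If $r|\xi(G)|\le1$, then $\hat1_{B_r}(\xi(G))\ge\pi r^2\cos1$. Since $\#\Omega_r=\pi\rho r^2+O(r)$, for such $G$ and $r$ we get
\begin{equation}\label{eq:lower}
\sup_\omega\bigl|\D[H_r(\omega)](g_0)-\D[H](g_0)\bigr|\ge c\,\bigl|\widehat{|h|}(G_2)\bigr|-C/r .
\end{equation}

It remains to construct a smooth $h$ such that $|h|$ has creases perpendicular to the resonant vectors. Fix a radial $\zeta\in C_c^\infty(B_1)$ with $\zeta\ge0$ and $c_0:=\int\zeta(0,t)\,dt>0$. For a unit vector $n$, a centre $z$ and a radius $\ell$, let
\[
u(x)=\frac{n\cdot(x-z)}\ell\,\zeta\Bigl(\frac{x-z}\ell\Bigr).
\]
The Laplacian of $|x_1|\zeta(x)$ is the measure $2\zeta\,\delta(x_1)$ plus an integrable function. By scaling, rotation and the Riemann--Lebesgue lemma, there are constants $C_0,C_1$, depending only on $\zeta$, such that
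\begin{equation}\label{eq:crease}
\begin{aligned}
|K|^2\bigl|\widehat{|u|}(K)\bigr|&\le C_0&&\text{for all }K,\\
|K|^2\bigl|\widehat{|u|}(K)\bigr|&\ge c_0&&\text{if }K=|K|n\text{ and }\ell|K|\ge C_1 .
\end{aligned}
\end{equation}

Choose disjoint discs in $B_{d/2}$ with centres $z_m$ and radii $\ell_m$, $m\ge1$. Then choose $a_m\in(0,1]$ decreasing so fast that
\[
\sum_ma_m\ell_m^{-k}<\infty\ \text{ for all }k\geq0,\qquad C_0\sum_{i>m}a_i\le\tfrac14c_0a_m\ \text{ for all }m .
\]
Put $\delta_m=(a_m/m)^{1/\beta}$. Since $(\mathrm D_{2/\beta})$ fails, the inequality $|G|^{2/\beta}|\xi(G)|\le\delta_m$ has solutions with $|G|$, and hence $|G_2|$, arbitrarily large. (If $\xi$ vanishes at some $G\neq0$, take its multiples.) Choose a solution $G^m$ such that $K_m:=G_2^m$ satisfies $|K_m|\ge1+C_1/\ell_m$. Let $u_m$ be the function $u$ with data $K_m/|K_m|$, $z_m$ and $\ell_m$.

We select $t_m\in\{0,1\}$ inductively so that
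\[
\Bigl|\sum_{i\le m}t_ia_i\widehat{|u_i|}(K_m)\Bigr|\ge\tfrac12c_0a_m|K_m|^{-2}.
\]
This is possible, because if $t_m=0$ fails then $t_m=1$ works by \eqref{eq:crease}. The function $h=\sum_mt_ma_mu_m$ belongs to $C_c^\infty(B_d)$, and $|h|=\sum_mt_ma_m|u_m|$. Bounding the terms $i>m$ by \eqref{eq:crease}, we get
\[
\bigl|\widehat{|h|}(K_m)\bigr|\ge\tfrac14c_0a_m|G^m|^{-2}.
\]
Finally let $r_m=|G^m|^{2/\beta}/\delta_m\to\infty$. Then $r_m|\xi(G^m)|\le1$ and $a_m|G^m|^{-2}=m\,r_m^{-\beta}$. By \eqref{eq:lower} and $\beta\le1$, the error at radius $r_m$ is at least $(cm-C)\,r_m^{-\beta}$. \qed

\subsection{Proof of Theorem \ref{thm:surface}}
We show that the bulk part of \eqref{eq:split} is $o(r)$ and that $d_r/r$ converges. Both steps use equidistribution along the edge of the cluster.

Fix $j$, and equip $\T_j\times S^1\times\RR$ with the measure $d\lambda=|\Gamma_j|^{-1}db\,dn\,dt$. Record the configuration, direction and depth of the sites of sheet $j$ in the measure
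\[
\lambda_{r,\omega}=\frac1r\sum_{x\in\omega_j+\R_j}\delta_{(\omega-x,\ x/|x|,\ r-|x|)} ,
\]
with an arbitrary direction if $x=0$.

\begin{lemma}\label{lem:edge}
Let the lattices be incommensurate. Let $\Psi_r,\Psi$ be real functions of $z=(b,n,t)$ with $|\Psi_r|\le C(1+|t|)^{-q}$. Suppose that, for $\lambda$-almost every $z$, we have $\Psi_r(z')\to\Psi(z)$ as $r\to\infty$ and $z'\to z$. Then $\int\Psi_r\,d\lambda_{r,\omega}\to\int\Psi\,d\lambda$, uniformly in $\omega$.
\end{lemma}

\begin{proof}
We argue along an arbitrary sequence of pairs $(r,\omega)$ with $r\to\infty$. First consider a test function $e^{iG\cdot b}\vartheta(n)u(t)$ with $G_j=0$, $\vartheta\in C^\infty(S^1)$ and $u\in C_c^\infty(\RR)$. Put $f_r(x)=\vartheta(x/|x|)u(r-|x|)$. By Poisson summation, the integral of the test function against $\lambda_{r,\omega}$ is
\[
\frac{e^{iG\cdot\omega}}{|\Gamma_j|}\sum_{K\in\R_j^*}e^{iK\cdot\omega_j}\,\frac{\hat f_r(\xi(G)+K)}r .
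\]
For large $r$ the derivatives of $f_r$ are bounded uniformly in $r$, and its support has area $O(r)$. So $|\hat f_r(\xi)|/r\le C(1+|\xi|)^{-4}$. In polar coordinates,
\[
\frac{\hat f_r(\xi)}r=\int u(t)\Bigl(1-\frac tr\Bigr)\int_{S^1}\vartheta(n)e^{-i(r-t)\xi\cdot n}\,dn\,dt .
\]
This tends to $\int\vartheta\int u$ if $\xi=0$, and to zero otherwise by stationary phase. By incommensurability, $\xi(G)+K=0$ only if $G=0$ and $K=0$. Dominated convergence and the density of such test functions show that $\lambda_{r,\omega}\to\lambda$ vaguely.

The set $\{m\le|t|<m+1\}$ has $\lambda_{r,\omega}$-mass at most $C(1+m)$. As $q>2$, the finite measures $(1+|t|)^{-q}\lambda_{r,\omega}$ are tight, so they converge weakly. Let $\Psi^{*}_{R}$ be the upper semicontinuous envelope of $\sup_{r\ge R}\Psi_r$. The portmanteau theorem gives
\[
\limsup\int\Psi_r\,d\lambda_{r,\omega}\le\int\Psi_R^*\,d\lambda .
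\]
By hypothesis $\Psi_R^*\to\Psi$ almost everywhere as $R\to\infty$, and $|\Psi_R^*|\le C(1+|t|)^{-q}$. So the right-hand side tends to $\int\Psi\,d\lambda$. The same argument applies to $-\Psi_r$.
\end{proof}

\begin{lemma}\label{lem:bulk}
If $H$ is regular and $(\mathrm D_2^+)$ holds, then $\mu_\omega(1_{B_r})=o(r)$ uniformly in $\omega$ and $E\in S[H]$.
\end{lemma}

\begin{proof}
Fix $L\ge1$ and put $F_r=1_{B_r}-1_{B_r}*w_L$. Then $\int F_r=0$, and $|F_r(x)|\le C_L(1+|r-|x||)^{-q}$. Apply Lemma \ref{lem:edge} to
\[
\Psi_r(b,n,t)=F_r((r-t)n)\sum_{\alpha\in\A_j}\D_\alpha[H](b,g_E)\qquad(t\le r),
\]
extended by zero for $t>r$. For $t\ne0$ the first factor converges, in the sense required there, to
\[
1_{\{t>0\}}-\int_{\{y_1<t\}}w_L(y)\,dy .
\]
This function of $t$ is odd and integrable, so $\int\Psi\,d\lambda=0$. Summing over $j$ gives $\mu_\omega(F_r)/r\to0$, uniformly in $\omega$, for each $E$. Each $e_k$ is $1$-Lipschitz in $E$, so $\mu_\omega(F_r)/r$ is Lipschitz in $E$ with a constant $C_L$. The convergence is therefore uniform in $E$ too. By Lemma \ref{lem:curv},
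\[
\limsup_{r\to\infty}\ \sup_{\omega,E}\frac{|\mu_\omega(1_{B_r})|}r\le C\Bigl(\frac1L+\sup_{s\ge L}\frac s{M(s)^2}\Bigr).
\]
The right-hand side tends to zero as $L\to\infty$.
\end{proof}

We turn to $d_r$. Its definition makes sense for all real $E$. It is continuous in $E$, and it vanishes for $|E|\ge E_0$ because $g_E$ is then affine on $S[H]$.

\begin{lemma}\label{lem:moments}
Let the lattices be incommensurate and let $g$ be a polynomial. Then $(2\pi\rho r)^{-1}\int d_r(E,\omega)g''(E)\,dE$ converges to the right-hand side of \eqref{eq:surf}, uniformly in $\omega$.
\end{lemma}

\begin{proof}
We may take $g$ real. By \eqref{eq:rep},
\[
\frac1{2r}\int d_r\,g''\,dE=\frac1r\sum_{k\in\Omega_r}\bigl[g(H(\omega))-g(H_r(\omega))\bigr]_{kk}.
\]
The contribution of sheet $j$ is $\int\Psi_r\,d\lambda_{r,\omega}$, where
\[
\Psi_r(b,n,t)=1_{\{0<t\le r\}}\sum_{\alpha\in\A_j}\bigl[g(H(b))-g(PH(b)P)\bigr]_{0\alpha,0\alpha}
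\]
and $P$ projects onto the orbitals with $x_k(b)+(r-t)n\in B_r$.

For $g(x)=x^m$ the bracket is a sum over closed paths of $m$ steps that leave the disc. Such a path has a step of length at least $t/m$. By \eqref{eq:tail}, it follows that $|\Psi_r|\le C_g(1+|t|)^{-q}$.

For almost every $(b,n,t)$ no orbital lies on the line $x\cdot n=t$. As $r\to\infty$ and the arguments approach such a point, $P$ converges strongly to the projection onto $\{k:x_k(b)\cdot n<t\}$, and the Hamiltonian converges in norm. So Lemma \ref{lem:edge} applies and gives the claim.
\end{proof}

Lemma \ref{lem:moments} gives only weak convergence of $d_r/r$ in $E$. To reach a fixed Fermi level we need to control $d_r$ on small energy scales.

\begin{lemma}\label{lem:equi}
For $0<\delta\le1$ and all $E$ and $\omega$,
\[
\Bigl|\frac1{2\delta}\int_{-\delta}^\delta d_r(E+t,\omega)\,dt-d_r(E,\omega)\Bigr|\le C\delta^{1/2}r .
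\]
\end{lemma}

\begin{proof}
Define
\[
\psi(x)=\frac1{2\delta}\int_{-\delta}^\delta|x-t|\,dt-|x|=\frac{(\delta-|x|)_+^2}{2\delta}.
\]
This function is even and $1$-Lipschitz, and its total variation is $\delta$. It is not convex, but $y\mapsto\psi(\sqrt y)$ is convex on $[0,\infty)$.

Let $P$ be the projection onto $\Omega_r$, let $Q=1-P$, and let $A_P,A_Q$ be the diagonal blocks of $A$. The quantity to be estimated is $|\Delta_P|$, where
\[
\Delta_P=\Tr P\psi(A)P-\Tr\psi(A_P).
\]
By strong convergence, it is enough to prove a uniform bound when $A$ is replaced by its restriction to a finite set containing $\Omega_r$. We make this replacement and define $\Delta_Q$ in the same way.

We use two standard facts about Hermitian matrices \cite[Chapter III]{Bhatia}. A perturbation of rank $m$ changes the eigenvalue counting function by at most $m$. A perturbation $T$ changes the ordered eigenvalues by at most $\|T\|_1$ in the $\ell^1$ norm. Hence, for Hermitian $X,T_1,T_2$,
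\begin{equation}\label{eq:rank}
|\Tr\psi(X+T_1+T_2)-\Tr\psi(X)|\le\delta\operatorname{rank}T_1+\|T_2\|_1 .
\end{equation}
Write $QAP=V_1+V_2$, where $V_1$ consists of the columns $k$ with $|x_k|\ge r-\delta^{-1/2}$. Then $\operatorname{rank}V_1\le C\delta^{-1/2}r$, and $\|V_2\|_1\le C\delta^{1/2}r$ by \eqref{eq:cut}. So \eqref{eq:rank} gives
\begin{equation}\label{eq:sum}
\Delta_P+\Delta_Q=\Tr\psi(A)-\Tr\psi(A_P\oplus A_Q)\le C\delta^{1/2}r .
\end{equation}

Let $(u_i)$ be an orthonormal basis of the range of $P$ with $PA^2Pu_i=\tau_i^2u_i$, $\tau_i\geq0$. The $\tau_i$ are the singular values of $AP$, regarded as a map defined on the range of $P$. Jensen's inequality for $y\mapsto\psi(\sqrt y)$ gives
\[
\Tr P\psi(A)P=\sum_i\langle u_i,\psi(A)u_i\rangle\ge\sum_i\psi(\tau_i).
\]
For a rectangular matrix $X$, the eigenvalues of $\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$ are the singular values of $X$ with both signs, together with a number of zeros that depends only on the shape of $X$. Apply \eqref{eq:rank} to these dilations of $AP$ and of $PAP=AP-V_1-V_2$. Since $\psi$ is even, this gives
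\[
\Bigl|\sum_i\psi(\tau_i)-\Tr\psi(A_P)\Bigr|\le C\delta^{1/2}r .
\]
Thus $\Delta_P\ge-C\delta^{1/2}r$. The same argument, with $PAQ=V_1^*+V_2^*$, gives $\Delta_Q\ge-C\delta^{1/2}r$. Together with \eqref{eq:sum}, this also bounds $\Delta_P$ from above.
\end{proof}

We can now finish the proof. The functions $\surf_{r,\omega}=d_r(\cdot,\omega)/(2\pi\rho r)$ are continuous, nonnegative, uniformly bounded and supported in $S[H]$. By Lemma \ref{lem:moments} and the density of polynomials, their integrals against any function in $L^1(S[H])$ converge, uniformly in $\omega$, to a limit independent of $\omega$.

In particular, for fixed $\delta$, their averages over $[E-\delta,E+\delta]$ converge for each $E$. These averages are Lipschitz in $E$ with constant $C/\delta$, so they converge uniformly in $E$. Lemma \ref{lem:equi} then gives
\[
\limsup_{r,r'\to\infty}\ \sup_{\omega,\omega'}\|\surf_{r,\omega}-\surf_{r',\omega'}\|_\infty\le C\delta^{1/2}.
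\]
Since $\delta$ is arbitrary, $\surf_{r,\omega}$ converges uniformly to a continuous function $\surf\ge0$, which vanishes at $\pm E_0$ and satisfies \eqref{eq:surf}. By \eqref{eq:rep}, \eqref{eq:split} and Lemma \ref{lem:bulk},
\[
\operatorname{err}(g)=-\pi\rho r\int\surf\,dg'+o(r)\|g\|_\V .
\]
In particular $\operatorname{err}(1)=\#\Omega_r-\pi\rho r^2=o(r)$. Inserting both facts in \eqref{eq:normalize} proves \eqref{eq:twoterm}. \qed

\subsection{Proof of Theorem \ref{thm:taper}}
Let $f(x)=r^{-2}\chi(x/r)^2$, so that $\int f=1$. Lemma \ref{lem:ims} gives
\[
0\le\bar e+\mu_\omega(f)-\rho\,\mathcal E_r(E,\omega)\le Cr^{-2}.
\]
By \eqref{eq:fourier}, $\mu_\omega(f)$ has mean zero over $\T$. This proves \eqref{eq:taper1}.

Since $w_s$ is even,
\[
(f*w_s-f)(x)=\frac12\int w_s(y)\int_{-1}^1(1-|t|)\,y\cdot\nabla^2f(x+ty)\,y\,dt\,dy .
\]
We have $|\nabla^2f|\le Cr^{-4}1_{B_r}$. So the integral of any translate of $|\nabla^2f|$, and its sum over all orbitals, are at most $Cr^{-2}$. It follows that
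\[
\|f-f*w_s\|_{L^1}\le Cs^2r^{-2},\qquad|\mu_\omega(f-f*w_1)|\le Cr^{-2}.
\]
Using \eqref{eq:multi} with $L=1$ and the monotonicity of $\eps$, we conclude that
\[
|\mu_\omega(f)|\le Cr^{-2}\Bigl(1+\sum_{i<I}s_i^2\eps(s_i)+r^2\eps(r)\Bigr)\le Cr^{-2}\int_0^rs\,\eps(s)\,ds .
\]
This proves \eqref{eq:taper2}. The last assertion follows from $\eps(s)\le Cs^{-2/\sigma}$. \qed

\section{Conclusion}
Theorems \ref{thm:rate}--\ref{thm:surface} sharpen the thermodynamic limit of \cite{MLO} to an asymptotic expansion that remains valid at zero temperature. For smooth bilayer models, each algebraic rate up to $r^{-1}$ corresponds exactly to one Diophantine condition. At almost every twist angle the leading error is a surface energy, which is independent of the stacking and continuous in the Fermi level.

Tapering the cluster removes this surface term and, for twisted graphene, nearly doubles the order of convergence. We have not tested the tapered scheme numerically, and we have not tracked how the constants depend on the twist angle.

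\end{document}
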